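\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Def}{\mathsf{Def}}
\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cha}{char}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
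\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ctens}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Rank two sheaves on curves with double points]
{Moduli of torsion free sheaves of rank two on curves with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli stack of torsion free sheaves of rank two is flat,
with reduced Cohen--Macaulay fibres, over the base of any family of reduced
curves whose singularities are double points. This extends the rank two case
of a theorem of Seshadri and Faltings from nodes to all singularities of type
$A$. In characteristic zero the same holds for the projective moduli spaces,
and their total space over a versal family has rational singularities. The
proof identifies the singularities of the stack with those of a quantum
Grassmannian of planes in six-dimensional space.
\end{abstract}

\maketitle

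\section{Introduction}
\label{sec:intro}

A standard way to study vector bundles on a smooth projective curve is to let
the curve become singular. The moduli space of bundles on the singular curve
is compactified by torsion free sheaves \cite{Newstead}, \cite{Seshadri},
\cite{Simpson}. To transport information from one curve to the other, one has
to know whether this compactification, with its natural scheme structure, is
the flat limit of the nearby moduli spaces, and whether it is reduced.

In rank one this is understood for all planar singularities. By a theorem of
Altman, Iarrobino and Kleiman \cite{AIK}, compactified Jacobians of integral
planar curves are integral local complete intersections and form flat
families. Over a versal family their total space is smooth \cite{FGS}.

In higher rank, Rego \cite{Rego} proved that the moduli space of an integral
planar curve is irreducible. This says nothing about its scheme structure at
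the sheaves which are not locally free. For \emph{nodal} curves that structure
was found by Seshadri \cite{Seshadri} and Faltings \cite{Faltings}. It is
given by the matrix equations $XY=YX=t$, and the fibre $t=0$ is reduced by a
theorem of Strickland \cite{Strickland}; see also \cite{MehtaTrivedi}. In rank
two this description underlies the factorisation theorem of Narasimhan and
Ramadas \cite{NR}. To our knowledge, flatness and reducedness have not been
established beyond nodes, even for sheaves of rank two and an ordinary cusp.

In this paper we answer both questions in rank two for all double points, that
is, for all singularities $y^{2}=x^{m}$. We translate the problem into one
about matrices. Near a double point, a torsion free sheaf of rank two is a
traceless $4\times 4$ matrix $Z(x)$ whose square is a scalar. Under the
exceptional isomorphism
$\mathfrak{sl}_{4}\cong\mathfrak{so}_{6}\cong\bigwedge^{2}\kk^{6}$, the matrix
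$Z$ becomes a bivector $\omega$, and
$$Z^{2}\text{ is a scalar}\quad\iff\quad\omega\wedge\omega=0.$$
Thus, if the curve is allowed to vary together with the sheaf, we are
deforming an arc in the cone over a Grassmannian. A finite dimensional model
for such arcs is the quantum Grassmannian, whose coordinate ring was
determined by Sottile and Sturmfels \cite{SS}.

The paper is organised as follows. In section \ref{sec:def} we reduce
questions about the moduli stack to questions about modules over the singular
points, and we bound the dimension of the locus of sheaves which are not
locally free. Both steps are essentially known and work for all planar curves.
Section \ref{sec:double} describes sheaves on curves with double points by
matrices. In section \ref{sec:matrices} we identify the resulting scheme of
matrices with a quantum Grassmannian (proposition \ref{quantum}).

The main result (theorem \ref{main}) is proved in section \ref{sec:main}. If
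$\cC\rightarrow B$ is a family of reduced curves with double points and
$\cM_{2}(\cC/B)$ is its stack of torsion free sheaves of rank two, then
$$\cM_{2}(\cC/B)\longrightarrow B\quad
\text{is flat with reduced Cohen--Macaulay fibres.}$$
The curves may be reducible, and no stability condition is imposed. In
characteristic zero we deduce the same statement for the moduli spaces of
semi-stable sheaves (theorem \ref{coarse}). As a consequence, the Verlinde
formula at large level holds on every curve with double points (corollary
\ref{verlinde}).

We do not settle the question for arbitrary rank, or for singularities of
higher multiplicity. Section \ref{sec:higher} contains a partial result in
higher rank. We also show there that reducedness for all ranks and all planar
curves would imply that the scheme of pairs of commuting matrices is reduced.

The ground field $\kk$ is algebraically closed and $\cha(\kk)\ne2$. All
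schemes are of finite type over $\kk$, and all complete local rings are
Noetherian $\kk$-algebras with residue field $\kk$.

\section{Torsion free sheaves on planar curves}
\label{sec:def}

\begin{definition}
  A \emph{curve} is a connected reduced projective scheme of pure dimension
  one whose singularities are planar. A \emph{family of curves} is a flat
  projective morphism $\cC\rightarrow B$ whose closed fibres are curves. A
  torsion free sheaf on a curve has \emph{rank $r$} if it has rank $r$ on every
  irreducible component.
\end{definition}

We write $\cM_{r}(\cC/B)$ for the stack of flat families of torsion free
sheaves of rank $r$ on the fibres, and $\cM_{r}(C)$ in the case of a single
curve. It is an open substack of the algebraic stack of coherent sheaves. The
vector bundles form an open substack which is smooth over $B$ of relative
dimension $-r^{2}\chi(\cO_{C})$.

\subsection{Local deformations}
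Let $R$ be the complete local ring of a singular point of a curve. The base
$\Lambda$ of its miniversal deformation is a power series ring. If $A$ is a
local Artinian $\Lambda$-algebra, we denote by $R_{A}$ the induced deformation
of $R$.

Let $M$ be a finitely generated torsion free $R$-module. We denote by
$\Def_{M}(A)$ the set of isomorphism classes of $A$-flat $R_{A}$-modules
$M_{A}$ equipped with an isomorphism $M_{A}\otimes_{A}\kk\cong M$. The tangent
space $\Ext^{1}_{R}(M,M)$ of this functor has finite dimension, so it has a
hull $H_{M}$ in the sense of Schlessinger \cite{Schlessinger}. This is a
complete local $\Lambda$-algebra. Recall that a complete local ring which maps
smoothly to a deformation functor is a power series ring over its hull. Since
$R$ is Gorenstein and $M$ has depth one, we have
\begin{equation}\label{extvanish}
  \Ext^{1}_{R}(M,R)=0.
\end{equation}

Now let $C$ be the fibre of a family $\cC\rightarrow B$ over a closed point
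$b$, and put $O=\widehat{\cO}_{B,b}$. Let $p_{1},\ldots,p_{s}$ be the singular
points of $C$ and $\Lambda_{1},\ldots,\Lambda_{s}$ the bases of their
miniversal deformations. The deformations of these singularities which are
given by $\cC$ are induced by a homomorphism
\begin{equation}\label{classifying}
  \Lambda_{C}:=\Lambda_{1}\ctens_{\kk}\cdots\ctens_{\kk}\Lambda_{s}
  \longrightarrow O.
\end{equation}
We call the family \emph{locally versal} if, for every $b$, this makes $O$ a
power series ring over $\Lambda_{C}$.

\begin{remark}\label{versal}
  Every polarised curve $C$ is a fibre of a locally versal polarised family,
  after replacing the polarisation by a multiple. Indeed, embed
  $C\subset\mathbb{P}^{N}$ with $H^{1}(\cO_{C}(1))=0$. Then
  $H^{1}(T_{\mathbb{P}^{N}}|_{C})=0$. Hence the normal bundle has no $H^{1}$,
  and its sections surject onto the first order deformations of the
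  singularities. So a neighbourhood of $C$ in the Hilbert scheme has the
  required property. In particular, $C$ has a \emph{smoothing}, by which we
  mean a family over a smooth connected one-dimensional base whose other
  fibres are smooth.
\end{remark}

The next lemma is standard; compare \cite{Faltings} and \cite{FGS}.

\begin{lemma}\label{local}
  Let $W$ be either a scheme which is smooth over $\cM_{r}(\cC/B)$, or the
  relative Quot scheme of quotients of length $n$ of a vector bundle $E$ of
  rank $r$ on $\cC$. Let $w\in W$ be a closed point over $b$. Denote by $F$
  the corresponding sheaf on $C$, which in the second case is the kernel of
  the quotient map, and by $M_{i}$ its completed stalk at $p_{i}$. Then, as an
  $O$-algebra, $\widehat{\cO}_{W,w}$ is a power series ring over
  $$(H_{M_{1}}\ctens_{\kk}\cdots\ctens_{\kk}H_{M_{s}})
    \ctens_{\Lambda_{C}}O.$$
\end{lemma}

\begin{proof}
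  The displayed ring is a hull of the functor $\prod_{i}\Def_{M_{i}}$ on local
  Artinian $O$-algebras. So we have to show that the formal neighbourhood of
  $w$ is smooth over this functor. Let $A'\rightarrow A$ be a small extension
  with kernel $\kk$. Suppose we are given an $A$-point of $W$ at $w$, with
  sheaf $F_{A}$, and liftings $M'_{i}$ of the completed stalks of $F_{A}$ to
  $A'$.

  In the first case it suffices to lift $F_{A}$ compatibly with the $M'_{i}$.
  The sheaves $\mathcal{E}xt^{j}(F,F)$ with $j>0$ have finite support and $C$
  has dimension one. Therefore the restriction map
  $$\Ext^{j}(F,F)\longrightarrow\bigoplus_{i}\Ext^{j}(M_{i},M_{i})$$
  is bijective for $j=2$ and surjective for $j=1$. The first fact shows that
  the obstruction to lifting $F_{A}$ vanishes. The second allows us to change
  a lifting so that its completed stalks are the $M'_{i}$.

  In the second case, the inclusion of the completed stalk of $F_{A}$ into
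  that of $E_{A}$ lifts to $M'_{i}$, because the obstruction vanishes by
  (\ref{extvanish}). At a smooth point the stalk of $F_{A}$ is free, and the
  inclusion lifts as well. The lifted maps are injective modulo the maximal
  ideal of $A'$, so their cokernels are $A'$-flat. The sum of these cokernels
  is the required quotient of $E_{A'}$.
\end{proof}

\subsection{A dimension estimate}
As in Rego's work \cite{Rego}, the estimate we need comes from Quot schemes.

\begin{lemma}\label{dimension}
  The locus in $\cM_{r}(C)$ of sheaves which are not locally free has
  dimension at most $-r^{2}\chi(\cO_{C})-1$.
\end{lemma}

\begin{proof}
  The pairs $(X,Y)$ of commuting nilpotent matrices of size $\ell\ge1$ form a
  set of dimension at most $\ell^{2}-1$. Indeed, $X$ lies in one of finitely
  many conjugacy classes, and $Y$ lies in a proper closed subset of the
  centraliser of $X$. A quotient of $\kk[[x,y]]^{r}$ of length $\ell$ is given
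  by such a pair and $r$ generating vectors, modulo a free action of
  $\GL_{\ell}$. Hence these quotients depend on at most $r\ell-1$ parameters.

  Let $L$ be a line bundle on $C$. We stratify $\Quot^{n}(L^{\oplus r})$ by the
  lengths of the quotient at the points of its support. A smooth point at
  which the length is $\ell$ contributes at most $r\ell$ parameters, including
  its position. A singular point contributes at most $r\ell-1$. So the locus
  $\Sigma$ of quotients whose support contains a singular point satisfies
  $\dim\Sigma\le rn-1$.

  Let $\mathcal{N}$ be a quasi-compact open part of the locus in the lemma on
  which $\chi(F)$ is constant. Choose $L$ such that $\mathcal{H}om(F,L)$ is
  globally generated and has no $H^{1}$, for all $F$ in $\mathcal{N}$. A
  general morphism $F\rightarrow L^{\oplus r}$ is then injective, and its
  cokernel $T$ has length $n=r\chi(L)-\chi(F)$. Dualising gives an exact
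  sequence
  $$0\longrightarrow\cO_{C}^{\oplus r}\longrightarrow\mathcal{H}om(F,L)
    \longrightarrow\mathcal{E}xt^{1}(T,L)\longrightarrow0.$$
  Its last term has length $n$, because $C$ is Gorenstein. Thus
  $$\dim\Hom(F,L^{\oplus r})=r^{2}\chi(\cO_{C})+rn.$$
  The stack of pairs consisting of a sheaf $F$ in $\mathcal{N}$ and an
  injection $F\rightarrow L^{\oplus r}$ is a locally closed subscheme of
  $\Quot^{n}(L^{\oplus r})$ with support in $\Sigma$. We conclude that
  $\dim\mathcal{N}+r^{2}\chi(\cO_{C})+rn\le rn-1$.
\end{proof}

\section{Double points and hyperelliptic curves}
\label{sec:double}

A \emph{double point} is a singular point whose complete local ring is
isomorphic to
$$R_{m}=\kk[[x,y]]/(y^{2}-x^{m}),\qquad m\ge2.$$
These are the reduced curve singularities of multiplicity two. Their
deformations have only double points again.

\subsection{Modules}
A torsion free $R_{m}$-module is a free $\kk[[x]]$-module with an endomorphism
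$Z$, the action of $y$, such that $Z^{2}=x^{m}$. For $0\le a\le m/2$ we denote
by $N_{a}$ the module of rank one which is given by the matrix
$$\begin{pmatrix}0&x^{m-a}\\x^{a}&0\end{pmatrix}.$$
The following is a special case of a theorem of Bass \cite{Bass}.

\begin{lemma}\label{bass}
  A torsion free $R_{m}$-module which has rank $r$ on every branch is a direct
  sum of $r$ modules of the form $N_{a}$.
\end{lemma}

\begin{proof}
  Write $Z=x^{a}Z'$ with $Z'\not\equiv0$ modulo $x$. Then $2a\le m$ and
  $Z'^{2}=x^{m-2a}$. If $2a=m$, then $Z'$ is an involution. Both of its
  eigenmodules have rank $r$, so the module is $N_{a}^{\oplus r}$.

  If $2a<m$, then $Z'$ has square zero modulo $x$. Choose a vector $v$ with
  $Z'v\not\equiv0$ modulo $x$. Then $v$ and $Z'v$ are part of a basis, so
  there is a linear form $\varphi$ with $\varphi(v)=0$ and $\varphi(Z'v)=1$.
  The span of $v$ and $Z'v$ is a submodule isomorphic to $N_{a}$, and
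  $\ker(\varphi)\cap\ker(\varphi\circ Z')$ is a complementary submodule. We
  finish by induction on $r$.
\end{proof}

\subsection{A chart for the hyperelliptic family}
Fix an even integer $d>0$. We identify $H^{0}(\mathbb{P}^{1},\cO(e))$ with the
space $\kk[x]_{\le e}$ of polynomials of degree at most $e$, and put
$$B_{d}=\kk[x]_{\le2d}\setminus\{0\}.$$
For $P\in B_{d}$, the equation $y^{2}=P(x)$ defines a curve $Y_{P}$ in the
total space of $\cO_{\mathbb{P}^{1}}(d)$. It has at most double points, and
$\chi(\cO_{Y_{P}})=2-d$. These curves form a family $\cY\rightarrow B_{d}$.

\begin{definition}
  We denote by $Q_{d}$ the affine scheme of pairs $(Z,P)$, where $Z$ is a
  $4\times4$ matrix with entries in $\kk[x]_{\le d}$ and
  $P\in\kk[x]_{\le2d}$, subject to the equations
  $$\tr Z=0,\qquad Z^{2}=P\cdot I_{4}.$$
  The open subscheme on which $P\ne0$ is denoted by $Q_{d}^{\circ}$.
\end{definition}

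\begin{lemma}\label{chart}
  The scheme $Q_{d}^{\circ}$ is a $\GL_{4}$-torsor over an open substack of
  $\cM_{2}(\cY/B_{d})$.
\end{lemma}

\begin{proof}
  We use the spectral correspondence \cite{BNR}. Let $T$ be a scheme over
  $B_{d}$. The direct image under the finite morphism
  $\cY_{T}\rightarrow\mathbb{P}^{1}_{T}$ identifies flat families of torsion
  free sheaves on $\cY_{T}$ with pairs $(V,Z)$. Here $V$ is a vector bundle on
  $\mathbb{P}^{1}_{T}$ and $Z:V\rightarrow V(d)$ satisfies $Z^{2}=P$.

  We claim that the sheaves have rank two if and only if $\rk V=4$ and
  $\tr Z=0$. The section $P$ is non-zero on each fibre, so it is not a zero
  divisor on $\mathbb{P}^{1}_{T}$. Therefore the vanishing of $\tr Z$ can be
  tested on the open set where $P$ is invertible, even if $T$ is not reduced.
  \'Etale locally on this set we have $P=\sigma^{2}$ and
  $V=V_{+}\oplus V_{-}$, where $Z$ acts on $V_{\pm}$ by $\pm\sigma$. Hence
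  $$\tr Z=(\rk V_{+}-\rk V_{-})\,\sigma.$$
  If $\rk V=4$, the integer in brackets is $0$, $\pm2$ or $\pm4$. Since
  $\cha(\kk)\ne2$, the claim follows.

  It is an open condition that $V$ is trivial on the fibres. Where it holds,
  $V$ is pulled back from $T$ and its trivialisations form a
  $\GL_{4}$-torsor. A pair $(V,Z)$ as in the claim, together with a
  trivialisation of $V$, is the same as a $T$-point of $Q_{d}^{\circ}$.
\end{proof}

\begin{lemma}\label{realise}
  Let $M$ be a torsion free $R_{m}$-module of rank two and let $d\ge m$. There
  is a point $(Z,P)\in Q_{d}^{\circ}$ with the following properties:
  \begin{itemize}
  \item[(i)] $Y_{P}$ has exactly one singular point, with complete local ring
    $R_{m}$;
  \item[(ii)] the completed stalk at this point of the sheaf given by $Z$ is
    isomorphic to $M$;
  \item[(iii)] the homomorphism {\rm(\ref{classifying})} makes
    $\widehat{\cO}_{B_{d},P}$ a power series ring over the miniversal base
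    $\Lambda$ of $R_{m}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Choose a square free polynomial $u$ of degree $2d-m$ with $u(0)\ne0$, and put
  $P=x^{m}u$. Then (i) holds, with local coordinates $x$ and $y/\sqrt{u}$.

  For $0\le a\le m/2$, choose a factorisation $u=u'u''$ with $\deg u'=d-a$.
  The matrix
  $$Z_{a}=\begin{pmatrix}0&x^{m-a}u''\\x^{a}u'&0\end{pmatrix}$$
  has entries of degree at most $d$ and satisfies $Z_{a}^{2}=P$. After
  rescaling one basis vector by a unit of $\kk[[x]]$, the matrix
  $Z_{a}/\sqrt{u}$ becomes the one which defines $N_{a}$. By lemma \ref{bass}
  we have $M\cong N_{a}\oplus N_{a'}$ for some $a,a'$. So
  $Z=Z_{a}\oplus Z_{a'}$ satisfies (ii).

  Both rings in (iii) are power series rings over $\kk$. The map of tangent
  spaces is the natural map
  $\kk[x]_{\le2d}\rightarrow\kk[[x]]/(P,dP/dx)$, which is surjective. This
  proves (iii).
\end{proof}

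\section{Matrices with scalar square}
\label{sec:matrices}

In this section we determine the scheme $Q_{d}$. We begin with constant
matrices. For a tuple $\omega=(\omega_{ij})_{1\le i<j\le6}$ and indices
$i<j<k<l$ we put
$$\Pf_{ijkl}(\omega)=
\omega_{ij}\omega_{kl}-\omega_{ik}\omega_{jl}+\omega_{il}\omega_{jk}.$$
These are the fifteen Pl\"ucker quadrics of the Grassmannian of planes in
$\kk^{6}$. The next lemma is classical.

\begin{lemma}\label{clifford}
  There is a basis $(\gamma_{ij})_{1\le i<j\le6}$ of $\mathfrak{sl}_{4}(\kk)$
  with the following property. If $A$ is a commutative $\kk$-algebra and
  $Z=\sum\omega_{ij}\gamma_{ij}$ with $\omega_{ij}\in A$, then $Z^{2}$ is a
  scalar matrix if and only if all $\Pf_{ijkl}(\omega)$ vanish. In this case
  $Z^{2}=-\sum\omega_{ij}^{2}$.
\end{lemma}

\begin{proof}
  Consider the Clifford algebra with anticommuting generators
  $e_{1},\ldots,e_{6}$ of square one. Its even part is isomorphic to
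  $\Mat_{4}(\kk)\times\Mat_{4}(\kk)$. The element $e_{1}\cdots e_{6}$ is
  central in the even part and has square $-1$, so its image in the first
  factor is a scalar $\iota$ with $\iota^{2}=-1$.

  Let $\gamma_{ij}$ and $\gamma_{ijkl}$ be the images of $e_{i}e_{j}$ and
  $e_{i}e_{j}e_{k}e_{l}$ in the first factor. Then
  $\gamma_{ijkl}=\pm\iota\gamma_{pq}$, where $\{p,q\}$ is the complement of
  $\{i,j,k,l\}$. Hence the identity and the fifteen $\gamma_{ij}$ span
  $\Mat_{4}(\kk)$, and so they form a basis. Each $\gamma_{ij}$ anticommutes
  with an invertible matrix, namely the image of $e_{i}e_{k}$ for $k\ne i,j$.
  Therefore it has trace zero.

  Two of the $\gamma_{ij}$ anticommute if they have exactly one index in
  common, and they commute if they have none. Moreover $\gamma_{ij}^{2}=-1$.
  This gives
  $$Z^{2}=-\sum_{i<j}\omega_{ij}^{2}
    +2\sum_{i<j<k<l}\Pf_{ijkl}(\omega)\,\gamma_{ijkl}.$$
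  The lemma follows, because the identity and the $\gamma_{ijkl}$ are linearly
  independent.
\end{proof}

Next we state the result of Sottile and Sturmfels in the case we need.
Consider a $2\times6$ matrix whose entries are polynomials in $x$ of degree
$d/2$ with indeterminate coefficients. Let $S_{d}$ be the $\kk$-algebra
generated by the coefficients of its $2\times2$ minors. It is the homogeneous
coordinate ring of the \emph{quantum Grassmannian}. We present it as
$$S_{d}=\kk[\omega_{ij}^{(a)}\mid1\le i<j\le6,\ 0\le a\le d]\,/\,I_{d},$$
where $\omega_{ij}^{(a)}$ is sent to the coefficient of $x^{a}$ in the minor
with columns $i$ and $j$. The variables are partially ordered: we have
$\omega_{ij}^{(a)}\le\omega_{kl}^{(b)}$ if and only if one of the following
holds.
\begin{itemize}
\item $b=a$, $i\le k$ and $j\le l$;
\item $b=a+1$ and $i\le l$;
\item $b\ge a+2$.
\end{itemize}

\begin{theorem}[Sottile, Sturmfels \cite{SS}]\label{sagbi}
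  The ideal $I_{d}$ has a Gr\"obner basis which consists of one quadric for
  each incomparable pair of variables. The ring $S_{d}$ is a normal
  Cohen--Macaulay domain of dimension $6d+9$. It has rational singularities if
  $\cha(\kk)=0$.
\end{theorem}

\begin{proposition}\label{quantum}
  The scheme $Q_{d}$ is isomorphic to $\Spec S_{d}$.
\end{proposition}

\begin{proof}
  Put $\omega_{ij}(x)=\sum_{a=0}^{d}\omega_{ij}^{(a)}x^{a}$, and let $J_{d}$
  be the ideal generated by the coefficients of the fifteen polynomials
  $\Pf_{ijkl}(\omega(x))$. By lemma \ref{clifford}, applied to polynomial
  rings in $x$, the scheme defined by $J_{d}$ is isomorphic to $Q_{d}$. The
  minors of a $2\times6$ matrix satisfy the Pl\"ucker relations, so
  $J_{d}\subset I_{d}$.

  We have listed $15(2d+1)$ quadrics in $J_{d}$. They are non-zero, and no two
  of them have a monomial in common. Hence they are linearly independent.

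  Now we count the incomparable pairs of variables. Those with equal
  superscripts are the pairs $\omega_{il}^{(a)},\omega_{jk}^{(a)}$ with
  $i<j<k<l$ and $0\le a\le d$. The others are the pairs
  $\omega_{kl}^{(a)},\omega_{ij}^{(a+1)}$ with $i<j<k<l$ and $0\le a<d$. Their
  total number is $15(d+1)+15d$. By theorem \ref{sagbi}, the ideal $I_{d}$ is
  generated by that many quadrics. So $J_{d}$ contains all quadrics of
  $I_{d}$, and $J_{d}=I_{d}$.
\end{proof}

\begin{corollary}\label{flatQ}
  The projection $Q_{d}^{\circ}\rightarrow B_{d}$ is flat.
\end{corollary}

\begin{proof}
  By lemmas \ref{dimension} and \ref{chart}, its closed fibres have dimension
  at most
  $$16+4(d-2)=(6d+9)-(2d+1)=\dim Q_{d}-\dim B_{d}.$$
  As $Q_{d}$ is irreducible, all their components have exactly this dimension.
  The source is Cohen--Macaulay and the target is smooth, so the morphism is
  flat.
\end{proof}

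\begin{remark}
  In rank one the analogue of $Q_{d}$ is an affine space, because the square
  of a traceless $2\times2$ matrix is always a scalar. For double points, this
  accounts for the smoothness of the total space found in \cite{FGS}.
\end{remark}

\section{Flatness and reducedness of the moduli spaces}
\label{sec:main}

We now transfer the properties of $Q_{d}$ to arbitrary curves with double
points. The following theorem is our main result.

\begin{theorem}\label{main}
  Let $\cC\rightarrow B$ be a family of curves whose singularities are double
  points.
  \begin{itemize}
  \item[(a)] The morphism $\cM_{2}(\cC/B)\rightarrow B$ is flat. For every
    closed fibre $C$, the stack $\cM_{2}(C)$ is reduced and Cohen--Macaulay of
    pure dimension $-4\chi(\cO_{C})$.
  \item[(b)] If $B$ is normal and connected and the general fibre of $\cC$ is
    smooth, then $\cM_{2}(\cC/B)$ is normal.
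  \item[(c)] If $\cha(\kk)=0$ and the family is locally versal, then
    $\cM_{2}(\cC/B)$ has rational singularities.
  \end{itemize}
\end{theorem}

We first prove a local version.

\begin{proposition}\label{hull}
  Let $M$ be a torsion free $R_{m}$-module of rank two. Then $H_{M}$ is flat
  over $\Lambda$, and $H_{M}/\mathfrak{m}_{\Lambda}H_{M}$ is Cohen--Macaulay.
  Some power series ring over $H_{M}$ is a complete local ring of some
  $Q_{d}$.
\end{proposition}

\begin{proof}
  Let $w=(Z,P)$ be a point as in lemma \ref{realise}, and put
  $O=\widehat{\cO}_{B_{d},P}$. By lemmas \ref{chart} and \ref{local}, the ring
  $S=\widehat{\cO}_{Q_{d},w}$ is a power series ring over
  $H_{M}\ctens_{\Lambda}O$. By lemma \ref{realise} (iii), it is therefore a
  power series ring over $H_{M}$, compatibly with the maps from $\Lambda$.

  By corollary \ref{flatQ}, $S$ is flat over $O$, hence over $\Lambda$. So its
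  direct summand $H_{M}$ is flat over $\Lambda$. By theorem \ref{sagbi} and
  proposition \ref{quantum}, $S$ is Cohen--Macaulay, and then so is $H_{M}$.
  Finally, $\mathfrak{m}_{\Lambda}$ is generated by a regular sequence, which
  stays regular in $H_{M}$ by flatness.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
  Let $W$ be a scheme which is smooth over the stack, let $w\in W$ be a closed
  point, and use the notation of lemma \ref{local}.

  (a) By proposition \ref{hull}, the ring
  $H=H_{M_{1}}\ctens_{\kk}\cdots\ctens_{\kk}H_{M_{s}}$ is flat over
  $\Lambda_{C}$. Its closed fibre is a completed tensor product of
  Cohen--Macaulay $\kk$-algebras, so it is Cohen--Macaulay. Both properties
  are preserved by the base change (\ref{classifying}) and by adjoining
  variables. By lemma \ref{local}, the morphism $W\rightarrow B$ is flat at
  $w$, with Cohen--Macaulay fibre.

  The remaining assertions depend only on the curve $C$. So we may assume that
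  the family is a smoothing of $C$ (remark \ref{versal}). For a flat morphism
  with Cohen--Macaulay fibres, the fibre dimension is locally constant on the
  source. By flatness, every neighbourhood of a point of $\cM_{2}(C)$ contains
  vector bundles on smooth curves. Hence $\cM_{2}(C)$ has pure dimension
  $-4\chi(\cO_{C})$. Lemma \ref{dimension} now shows that the smooth open
  substack of vector bundles is dense in $\cM_{2}(C)$. A Cohen--Macaulay
  scheme which is generically reduced is reduced.

  (b) In a flat family, the points at which the fibre is Cohen--Macaulay and
  geometrically reduced form an open set. So, by (a), all fibres of
  $W\rightarrow B$ have these properties. Since $B$ satisfies Serre's
  condition $S_{2}$, so does $W$. A point of codimension one in $W$ either
  lies in the generic fibre, which is smooth, or is a generic point of the
  reduced fibre over a point of codimension one in $B$. In both cases it is a
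  regular point. Hence $W$ is normal.

  (c) In this case $\widehat{\cO}_{W,w}$ is a power series ring over $H$. By
  proposition \ref{hull}, up to adjoining variables on both sides, it is a
  complete local ring of a product $Q_{d_{1}}\times\cdots\times Q_{d_{s}}$.
  This product has rational singularities by theorem \ref{sagbi} and
  proposition \ref{quantum}. Whether a singularity is rational depends only on
  its complete local ring, and does not change when variables are adjoined.
\end{proof}

\begin{corollary}\label{quot}
  Let $\cC\rightarrow B$ be as in the theorem and let $E$ be a vector bundle
  of rank two on $\cC$. For every $n$, the relative Quot scheme of quotients
  of $E$ of length $n$ is flat over $B$, with reduced Cohen--Macaulay fibres.
\end{corollary}

\begin{proof}
  By lemma \ref{local}, up to adjoining variables its complete local rings are
  isomorphic, as $O$-algebras, to those of smooth charts of $\cM_{2}(\cC/B)$.
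\end{proof}

For the rest of this section we assume $\cha(\kk)=0$. Fix a relatively ample
line bundle on $\cC$ and an integer $\chi$. We denote by $U(\cC/B)$ the moduli
scheme of semi-stable sheaves of rank two and Euler characteristic $\chi$
which was constructed by Simpson \cite{Simpson}. It is projective over $B$. It
is the good quotient, by a general linear group, of an open subscheme $W$ of a
Quot scheme, and $W$ is smooth over $\cM_{2}(\cC/B)$.

\begin{theorem}\label{coarse}
  Let $\cC\rightarrow B$ be a family of curves whose singularities are double
  points. Then $U(\cC/B)\rightarrow B$ is flat. Its closed fibres are the
  moduli schemes $U(C)$, and they are reduced and Cohen--Macaulay. If the
  family is locally versal, $U(\cC/B)$ has rational singularities.
\end{theorem}

\begin{proof}
  In characteristic zero, the invariants of a reductive group form a direct
  summand, and their formation commutes with base change. So flatness, the
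  description of the fibres and their reducedness follow from theorem
  \ref{main} (a).

  If the family is locally versal, $W$ has rational singularities by theorem
  \ref{main} (c). By Boutot's theorem \cite{Boutot}, a good quotient of such a
  scheme by a reductive group has rational singularities. In particular
  $U(\cC/B)$ is Cohen--Macaulay. It is flat over a smooth base, so its fibres
  are Cohen--Macaulay too. By remark \ref{versal}, every $U(C)$ is such a
  fibre.
\end{proof}

\begin{example}
  If $C$ is integral, then $U(C)$ is irreducible by \cite{Rego}. So the moduli
  scheme of semi-stable sheaves of rank two on an integral curve with nodes,
  cusps, tacnodes or higher double points is an integral Cohen--Macaulay
  variety. It is the flat limit of the moduli spaces of bundles in every
  smoothing of $C$.
\end{example}

Suppose now that $\chi=0$. Every stable summand of a polystable sheaf $F$ then
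has Euler characteristic zero, so the automorphisms of $F$ act trivially on
$\det\boldsymbol{R}\Gamma(F)$. By Kempf's descent lemma (\cite{DN},
Th\'eor\`eme 2.3), the inverse of the determinant of cohomology descends to the
moduli space. This is the ample theta line bundle $\Theta$.

\begin{corollary}\label{verlinde}
  Let $C$ be a curve of arithmetic genus $g\ge2$ whose singularities are double
  points. For all sufficiently large $\ell$ we have
  $$h^{0}(U(C),\Theta^{\ell})=
    \Bigl(\frac{\ell}{2}\Bigr)^{g}\Bigl(\frac{\ell+2}{2}\Bigr)^{g-1}
    \sum_{j=1}^{\ell+1}\Bigl(\sin\frac{j\pi}{\ell+2}\Bigr)^{2-2g}.$$
\end{corollary}

\begin{proof}
  The line bundle $\Theta$ is defined on the relative moduli space of a
  smoothing of $C$. By theorem \ref{coarse}, its Hilbert polynomial is the same
  on all fibres. On a smooth curve, the displayed equality is the Verlinde
  formula \cite{FaltingsV} in the form for varying determinant given by Donagi
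  and Tu \cite{DonagiTu}.
\end{proof}

\section{Higher rank and higher multiplicity}
\label{sec:higher}

Lemma \ref{clifford} is special to matrices of size four, so our method does
not cover all sheaves of higher rank. It does cover those which are close
enough to being locally free.

\begin{proposition}\label{higherrank}
  Let $\cC\rightarrow B$ be a family of curves whose singularities are double
  points, and let $r\ge2$. Let $F$ be a torsion free sheaf of rank $r$ on a
  closed fibre $C$. Suppose that each completed stalk of $F$ has a free direct
  summand of rank $r-2$. Then $\cM_{r}(\cC/B)\rightarrow B$ is flat at $F$, and
  $\cM_{r}(C)$ is reduced and Cohen--Macaulay at $F$.
\end{proposition}

\begin{proof}
  Let $M=M'\oplus R^{r-2}$ be the completed stalk at a singular point. We claim
  that adding a free summand defines a smooth morphism
  $\Def_{M'}\rightarrow\Def_{M}$. Let $A'\rightarrow A$ be a small extension
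  and let $M_{A'}$ be a lifting of $M'_{A}\oplus R_{A}^{r-2}$. By
  (\ref{extvanish}), the projection onto the free summand lifts to a surjection
  $M_{A'}\rightarrow R_{A'}^{r-2}$. Its kernel is a lifting of $M'_{A}$, and
  the given splitting lifts because the target is free. This proves the claim.

  Hence $H_{M'}$ is a power series ring over $H_{M}$. By proposition
  \ref{hull}, $H_{M}$ is flat over $\Lambda$ with Cohen--Macaulay closed fibre.
  The proof of theorem \ref{main} (a) now applies in a neighbourhood of $F$,
  with $r^{2}$ in place of $4$.
\end{proof}

Our last proposition shows that the general question contains a classical
problem of commutative algebra. The \emph{commuting scheme} is the subscheme of
$\Mat_{n}(\kk)\times\Mat_{n}(\kk)$ defined by the entries of $XY-YX$.

\begin{proposition}\label{commuting}
  Fix $n\ge1$. If $\cM_{n}(C)$ is reduced for every integral plane curve $C$,
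  then the commuting scheme of $n\times n$ matrices is reduced.
\end{proposition}

\begin{proof}
  Let $(S,\mathfrak{m})$ be the complete local ring of the commuting scheme at
  the origin. For a given $N\ge2$, choose an integral plane curve $C$ with
  affine equation $f(x,y)=0$, which has multiplicity $N$ at the origin $p$.
  Consider the point $\cO_{C}^{\oplus n}\rightarrow\kk(p)^{\oplus n}$ of
  $\Quot^{n}(\cO_{C}^{\oplus n})$. In any deformation of this quotient, the
  images of the $n$ standard sections form a basis, and the deformation is
  determined by the matrices of $x$ and $y$ in this basis. So the complete
  local ring of the Quot scheme is $S/I$, where $I$ is generated by the entries
  of $f(X,Y)$.

  By lemma \ref{local} and the hypothesis, $S/I$ is reduced. Hence the
  nilradical of $S$ is contained in $I\subset\mathfrak{m}^{N}$. As $N$ is
  arbitrary, $S$ is reduced. The coordinate ring of the commuting scheme is
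  graded, so it embeds into $S$ and is reduced as well.
\end{proof}

\end{document}
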